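\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\qedd}{\hfill$\Box$\medskip}
\newcommand{\rk}{\operatorname{rk}}

\title{On the number of multiplications needed\\ to evaluate a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A count of parameters shows that some polynomial of degree $d\ge2$ in $n$ variables needs at least a constant times $\sqrt N$ nonscalar multiplications, where $N=\binom{n+d}{d}$. Lovett proved that this count is correct up to a factor polynomial in $n$ and $d$. We remove this factor and determine the worst case up to absolute constants, for all $n$ and $d$ and over every field. The order is $\sqrt N$, with one family of exceptions: if $d$ is odd and $n\ge 2^d\sqrt d$, it is $(nN/(2^d\sqrt d))^{1/2}$. The proof rests on two statements saying that the multiplication of forms is surjective as soon as the dimensions allow it, up to a controlled factor.
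\end{abstract}

\section{Introduction}

Let $K$ be a field and let $R_d\subset K[x_1,\ldots,x_n]$ be the space of polynomials of degree at most $d$. We put $N_j=\dim R_j=\binom{n+j}{j}$ and $N=N_d$. A \emph{computation of length $m$} is a sequence of polynomials
\begin{equation}\label{comp}
g_j=u_jv_j,\qquad u_j,v_j\in\langle 1,x_1,\ldots,x_n,g_1,\ldots,g_{j-1}\rangle,\qquad j=1,\ldots,m,
\end{equation}
where the brackets denote the linear span. It \emph{produces} all the elements of $\langle 1,x_1,\ldots,x_n,g_1,\ldots,g_m\rangle$. Thus additions and multiplications by scalars are free, and the degrees of the $g_j$ are not restricted. The \emph{multiplicative complexity} $\mu(f)$ of a polynomial $f$ is the least length of a computation producing $f$. We study
$$\mu(n,d)=\max\{\mu(f)\mid f\in R_d\},\qquad n\ge1,\ d\ge2.$$

Throughout the paper the constants implied by $O(\cdot)$ and $\asymp$ are absolute: they do not depend on $n$, $d$ or $K$. The order of $\mu(n,d)$ is given by two different formulas, which we state separately.

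\begin{thm}\label{main1}
If $d$ is even, or if $n\le 2^d\sqrt d$, then
$$\mu(n,d)\asymp\sqrt{\binom{n+d}{d}}.$$
\end{thm}

\begin{thm}\label{main2}
If $d$ is odd and $n\ge 2^d\sqrt d$, then
$$\mu(n,d)\asymp\sqrt{\frac{n}{2^d\sqrt d}\binom{n+d}{d}}.$$
\end{thm}

The case $n=1$ is due to Paterson and Stockmeyer \cite{PS}, and their method extends to any fixed $n$, with a constant depending on $n$. The lower bound of order $\sqrt N$ is well known, see \cite{CKW,HY}. For arbitrary $n$ and $d$, Lovett \cite{Lo} proved that $\mu(n,d)\le\sqrt N\,(nd)^{O(1)}$ over every field. Sergeev \cite{Se} showed that some additional factor is necessary: for fixed $d$ and complex coefficients the order is $n^{\lceil d/2\rceil}$, with constants depending on $d$. To our knowledge the order was not known when $n$ and $d$ grow together. For instance, Theorem \ref{main1} gives $\mu(n,n)\asymp 2^nn^{-1/4}$.

The role of parity is already visible for $d=3$. A computation of length $m$ contains about $m^2$ scalars. However, a cubic produced by it is determined, apart from its affine part, by three affine functions for each product. Hence about $n^2/18$ products are needed, which is much more than $\sqrt N$. The same obstruction exists in every odd degree, and the two theorems say that it is the only one.

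In the proofs we use a single expression for both cases. We set
$$h=\lfloor d/2\rfloor,\qquad \Phi=\sqrt N+\frac{N}{N_h}.$$
We prove $\mu(n,d)\ge\Phi/14$ in Theorem \ref{lower} and $\mu(n,d)=O(\Phi)$ in Theorem \ref{upper}. The elementary comparison of $\Phi$ with the formulas above is made in the appendix.

For the upper bound we look, as in \cite{PS,Lo}, for two small spaces $L$ and $M$ which are cheap to produce and whose products span $R_d$. The spaces that we use are not spanned by monomials. They come from two algebraic results. Proposition \ref{step} gives a space of cheap forms of degree $d-b$ which generates all forms of degree $d$ and has dimension $O(N_d/N_b)$, provided that $N_b$ is at most a fixed power of $N_d$ smaller than one. This is a rough substitute for Fr\"oberg's conjecture \cite{Fr}, for which see also \cite{BDL}. We derive it from Green's hyperplane restriction theorem \cite{Gr}. It is enough by itself when $n=O(d)$. For larger $n$ the numbers $N_b$ are too far apart to give $L$ and $M$ the same size. They are then balanced by Proposition \ref{cell}, which writes the forms of degree $2a$ as a product of two spaces of prescribed dimensions.

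We make no attempt to find the best constants, and those given by our proof are very large. For a general complex cubic the lower bound $(1/18+o(1))n^2$ of \cite{Se} is attained. Indeed, by \cite{TV} such a cubic is a sum of $\lceil N_3/(3n+1)\rceil$ products of three affine functions. After multiplying the first two factors of each product, $n$ further multiplications suffice.

\section{Preliminaries}

Let $S=K[x_0,\ldots,x_n]$ and let $S_j$ be the space of forms of degree $j$. We identify $S_j$ with $R_j$ by setting $x_0=1$. For two subspaces $L,M$ we denote by $LM$ the span of the products of their elements. We write $\mu(L)$ for the least length of a computation producing all of $L$.

\begin{lemma}\label{cost}
{\rm(i)} A computation of length at most $N_b$ produces $S_0,\ldots,S_b$.

{\rm(ii)} If $L$ and $M$ have been produced, then $\dim L\cdot\dim M$ further multiplications produce $LM$, and $\dim L$ further multiplications produce any given element of $LM$.
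\end{lemma}

{\it Proof.} For (i), compute the monomials in order of increasing degree. For (ii), multiply two bases, or write the given element as $\sum l_im_i$, where the $l_i$ are a basis of $L$ and $m_i\in M$. \qedd

We collect some facts about the numbers $N_j$. First,
\begin{equation}\label{ratio}
\frac{N_j}{N_{j-1}}=1+\frac nj,\qquad N_{a+b}\le N_aN_b\le\binom{a+b}{a}N_{a+b}.
\end{equation}
The inequalities hold because a monomial of degree $a+b$ has between $1$ and $\binom{a+b}{a}$ divisors of degree $a$. If $j\le d\le n$ and $\nu=n/d$, then $N_j\le(2n)^j/j!=\nu^j(2d)^j/j!$, so that
\begin{equation}\label{size}
\nu^j\le N_j\le 8^d\nu^j.
\end{equation}
Finally,
\begin{equation}\label{square}
\frac{N_a^2}{N_{2a}}=\binom{2a}{a}\prod_{j=1}^a\frac{n+j}{n+a+j}.
\end{equation}
Since $\binom{2a}{a}\ge4^a/(2a+1)$, this gives
\begin{equation}\label{room}
N_a^2\ge3^aN_{2a}\qquad\text{if }a\ge12\text{ and }n\ge100a.
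\end{equation}

Given a subspace $A\subseteq S_d$, we denote its codimension by $c(A)$. For a form $f$ of degree $d-b$ the \emph{residual} of $A$ is $A:f=\{g\in S_b\mid fg\in A\}$. Notice that
\begin{equation}\label{gain}
c(A:f)=\rk\big(S_b\stackrel{\cdot f}{\longrightarrow}S_d/A\big)=c(A)-c(A+fS_b).
\end{equation}
For a nonzero linear form $\ell$ the \emph{trace} $A_\ell$ is the image of $A$ in $(S/\ell)_d$. By (\ref{gain}) we have
\begin{equation}\label{split}
c(A)=c(A:\ell)+c(A_\ell).
\end{equation}

\section{Lower bounds}

Both bounds in this section are counts of parameters. The first one is classical \cite{PS,CKW,HY}. The second one is due to Sergeev \cite{Se} for fixed $d$. We give proofs because we need the constants to be uniform.

\begin{thm}\label{lower}
We have $\mu(n,d)\ge\sqrt N/10$ and $\mu(n,d)\ge N/(4N_h)$. In particular $\mu(n,d)\ge\Phi/14$.
\end{thm}

{\it Proof.} If a polynomial map $K^p\to R_d$ is surjective, then $p\ge N$. For finite $K$ this follows by counting. For infinite $K$ it follows because $N$ polynomials in fewer than $N$ variables are algebraically dependent.

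Let $m=\mu(n,d)\ge1$. A computation (\ref{comp}), together with an element produced by it, is described by $m^2+2(n+1)m+n+1$ scalars. The part of degree at most $d$ of that element depends polynomially on them. Since $N\ge\binom{n+2}{2}$, we have $n+1\le2N/3$ and $n+1\le\sqrt{2N}$. Hence $N/3\le m^2+2m\sqrt{2N}$, which gives $m\ge\sqrt N/10$.

For the second bound write any polynomial as $p=p'+p''$, where $p'\in R_h$ and $p''\in\mathfrak m^{h+1}$, with $\mathfrak m=(x_1,\ldots,x_n)$. Let $f\in R_d$ be produced by (\ref{comp}) and put $q_j=(u_j'v_j')''$. Since $2h+2\ge d+1$, we have
$$g_j''\equiv q_j+u_j'v_j''+u_j''v_j'\pmod{\mathfrak m^{d+1}}.$$
As $h\ge1$, both $u_j''$ and $v_j''$ lie in $\langle g_1'',\ldots,g_{j-1}''\rangle$. By induction all the $g_j''$, and so $f''$, belong to $(q_1,\ldots,q_m)+\mathfrak m^{d+1}$. Since $q_j\in\mathfrak m^{h+1}$, it follows that $f$ is the part of degree at most $d$ of
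$$f'+\sum_{j=1}^m(u_j'v_j')''\,w_j$$
for suitable $w_j\in R_h$. This expression depends polynomially on $3m+1$ elements of $R_h$. Therefore $N\le(3m+1)N_h\le4mN_h$. \qedd

\section{Ideals with few generators}

The aim of this section is the following result.

\begin{prop}\label{step}
Let $0\le b<d$. There is a subspace $F\subseteq S_{d-b}$ such that $FS_b=S_d$ and
$$\dim F\le\frac{2\log N_d}{\log(N_d/N_b)}\cdot\frac{N_d}{N_b},\qquad \mu(F)\le9d\,(\log_2N_d)^2\dim F.$$
\end{prop}

We shall choose the generators of $F$ one at a time. The first lemma controls how much each of them contributes. For real $y$ put $B_d(y)=\prod_{j=1}^d(1+y/j)$, so that $B_d(n)=N_d$. For $d\ge1$ this function is strictly increasing on $[-1,\infty)$, and it satisfies
$$B_d(-1)=0,\qquad B_d(0)=1,\qquad B_d(y)=B_{d-1}(y)+B_d(y-1).$$
The lemma is Green's theorem \cite{Gr}, in the real-variable form used in \cite{BFS} for Macaulay's theorem. In this form Green's argument is short, and we include it.

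\begin{lemma}\label{green}
Let $K$ be algebraically closed, $n\ge0$ and $d\ge1$. Let $A\subseteq S_d$ be a subspace with $c(A)=B_d(y)$, where $y\ge0$. Then for a general linear form $\ell$ we have
$$c(A_\ell)\le B_d(y-1),\qquad c(A:\ell)\ge B_{d-1}(y).$$
\end{lemma}

{\it Proof.} The two inequalities are equivalent by (\ref{split}). We argue by induction on $n$ and $d$. If $n=0$ then $c(A_\ell)=0$. If $d=1$ then a general $\ell$ is not in $A$, so $c(A:\ell)=1$.

Let $n\ge1$ and $d\ge2$. Let $\Omega$ be the open set of nonzero linear forms for which $c(A:\ell)$ is maximal, and suppose that the claim fails on $\Omega$. Then for $\ell\in\Omega$ we have $c(A:\ell)<B_{d-1}(y)$ and $c(A_\ell)=B_d(z)$, with $z\ge0$ and $z>y-1$. On $\Omega\times\Omega$ consider the functions
\begin{align*}
c(A_\ell:\ell')&=\dim(A+\ell S_{d-1}+\ell'S_{d-1})-\dim(A+\ell S_{d-1}),\\
c((A:\ell')_\ell)&=c(A:\ell')-c(A:\ell\ell').
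\end{align*}
A general pair $(\ell,\ell')$ maximizes the first one and minimizes the second one. Fix such a pair. The induction on $n$ and the inclusion $(A:\ell')_\ell\subseteq A_\ell:\ell'$ give
$$1\le B_{d-1}(z)\le c(A_\ell:\ell')\le c((A:\ell')_\ell).$$
In particular $c(A:\ell')\ge1$, so $c(A:\ell')=B_{d-1}(y')$ with $0\le y'<y$. The induction on $d$ gives $c((A:\ell')_\ell)\le B_{d-1}(y'-1)$. Hence $z\le y'-1<y-1$, a contradiction. \qedd

The second lemma is needed only for finite fields. It is a standard consequence of the Schwartz--Zippel lemma with multiplicities \cite{DKSS}: if $P$ is a nonzero polynomial of degree at most $\rho$ in $k$ variables and $T\subseteq K$ is finite, then the multiplicities of $P$ at the points of $T^k$ add up to at most $\rho|T|^{k-1}$.

\begin{lemma}\label{half}
Let $M_1,\ldots,M_k$ be matrices of the same size over $K$. If a linear combination of them over an extension of $K$ has rank at least $\rho$, then a linear combination over $K$ has rank at least $\rho/2$.
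\end{lemma}

{\it Proof.} Some minor $P$ of order $\rho$ of $\sum z_iM_i$ is a nonzero polynomial of degree $\rho$. Hence there is a point of $\{0,1\}^k$ where $P$ has multiplicity at most $\rho/2$. At a point where the corresponding submatrix has rank $r$, the multiplicity of $P$ is at least $\rho-r$. \qedd

{\it Proof of Proposition \ref{step}.} Put $\gamma=\log N_b/\log N_d<1$. We first prove the following.

\smallskip
{\bf Claim:} If $A\subseteq S_d$ has codimension $\kappa\ge1$, there is $f\in S_{d-b}$ with $c(A:f)\ge\kappa^\gamma/2$ and $\mu(f)\le9d(\log_2N_d)^2$.
\smallskip

Write $\kappa=B_d(y)$ with $0\le y\le n$. Applying Lemma \ref{green} $d-b$ times, we find linear forms $\ell_i$ over the algebraic closure of $K$ such that
$$c(A:\ell_1\cdots\ell_{d-b})\ge B_b(y)\ge B_d(y)^\gamma=\kappa^\gamma .$$
The second inequality is Lemma \ref{power} of the appendix. By (\ref{gain}), the bound $c(A:\ell_1\cdots\ell_{d-b})\ge\kappa^\gamma$ is ensured by the nonvanishing of a minor. This minor is a nonzero polynomial over $K$, of degree at most $dN_d$, in the coefficients of the $\ell_i$. So the $\ell_i$ can be chosen over any extension $K'$ of $K$ with more than $dN_d$ elements. We can take $K'$ of degree $k\le1+\log_2(dN_d)\le3\log_2N_d$, with $K'=K$ if $K$ is infinite.

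Fix a basis $\omega_1,\ldots,\omega_k$ of $K'$ over $K$ and write $\ell_1\cdots\ell_{d-b}=\sum\omega_if_i$, with $f_i\in S_{d-b}$. A product of two polynomials over $K'$ is obtained from $k^2$ products of their components. Hence $\mu(\langle f_1,\ldots,f_k\rangle)\le dk^2$. Lemma \ref{half}, applied to the multiplication maps $f_i:S_b\to S_d/A$, gives the required $f$ in $\langle f_1,\ldots,f_k\rangle$. This proves the claim.

Now start from $A=0$ and, as long as $A\ne S_d$, replace $A$ with $A+fS_b$, where $f$ is given by the claim. The chosen forms are linearly independent, and we let $F$ be their span. By (\ref{gain}) two consecutive codimensions satisfy $\kappa-\kappa'\ge\kappa^\gamma/2$. By concavity,
$$\kappa^{1-\gamma}-(\kappa')^{1-\gamma}\ge(1-\gamma)\kappa^{-\gamma}(\kappa-\kappa')\ge\frac{1-\gamma}{2}.$$
So the process stops after at most $2N_d^{1-\gamma}/(1-\gamma)$ steps. Since $N_d^\gamma=N_b$, this is the stated bound. \qedd

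\section{Products of two subspaces}

In this section we prove the second factorization.

\begin{prop}\label{cell}
Let $n\ge a\ge1$, and let $s,t\le N_a$ be positive integers with $st\ge40N_{2a}$. Then there are subspaces $U,V\subseteq S_a$ with $\dim U\le s$, $\dim V\le t$ and $UV=S_{2a}$.
\end{prop}

Put $D=N_{2a}/N_a$. The \emph{rank} of a linear functional $\lambda$ on $S_{2a}$ is the rank of the bilinear form $H_\lambda(u,v)=\lambda(uv)$ on $S_a$. It is positive if $\lambda\ne0$. We need to know that there are few functionals of small rank. The next lemma is a counting version of the description of the tangent space to a catalecticant rank locus by the square of the kernel, see \cite{IK}.

\begin{lemma}\label{count}
Let $K=\mathbb F_p$ and $n\ge a\ge1$. There are at most $p^{8rD}$ functionals of rank $r$ on $S_{2a}$.
\end{lemma}

{\it Proof.} Fix a monomial order. For $\lambda$ of rank $r$, let $I$ be the set of leading monomials of the nonzero elements of $\ker H_\lambda$. It contains all the monomials of degree $a$ except $r$. Denote by $I^2$ the set of products of two elements of $I$.

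We claim that $\lambda$ is determined by $I$ and by its values on the monomials outside $I^2$. Suppose that $\lambda\ne\lambda'$ have the same set $I$ and agree outside $I^2$. Let $uv$, with $u,v\in I$, be the smallest monomial on which they differ. Choose $f\in\ker H_\lambda$ and $g\in\ker H_{\lambda'}$ with leading terms $u$ and $v$. Then $0=(\lambda-\lambda')(fg)=(\lambda-\lambda')(uv)$, a contradiction.

Next we count the monomials outside $I^2$. Give a pair $(x^\alpha,x^\beta)$ of monomials of degree $a$ a probability proportional to $\prod_{i=0}^n\binom{\alpha_i+\beta_i}{\alpha_i}$. For fixed $\alpha+\beta$ these weights add up to $\binom{2a}{a}$. For fixed $\alpha$ they add up to the coefficient of $z^a$ in $(1-z)^{-(a+n+1)}$, and the same holds for fixed $\beta$. So each of $x^\alpha$, $x^\beta$ and $x^{\alpha+\beta}$ is uniformly distributed. If $x^{\alpha+\beta}\notin I^2$, then $x^\alpha\notin I$ or $x^\beta\notin I$, and this has probability at most $2r/N_a$. Hence at most $2rD$ monomials lie outside $I^2$.

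There are at most $N_a^r$ choices for $I$. By (\ref{ratio}) we have $D\ge(1+n/(2a))^a$. By (\ref{size}) we have $N_a\le(8n/a)^a$. Since $8x\le(1+x/2)^6$ for $x\ge1$, we get $N_a\le D^6\le p^{6D}$. The total is at most $p^{6rD}p^{2rD}$. \qedd

{\it Proof of Proposition \ref{cell}.} It is enough to treat $K=\mathbb F_p$. Indeed a solution remains a solution after a field extension, and any lift to $\mathbb Z$ of a solution over $\mathbb F_2$ is a solution over $\mathbb Q$. The assumptions imply $s,t\ge40D$, and we have $D\ge3/2$.

Choose $u_1,\ldots,u_s,v_1,\ldots,v_t\in S_a$ uniformly and independently. Let $\lambda$ have rank $r\ge1$ and put $k=\min\{r,s\}$. The functionals $H_\lambda(u_i,\cdot)$ are uniform and independent in a space of dimension $r$, so they form a random $s\times r$ matrix. Look at its rows or at its columns, whichever are $k$ in number. If the rank is at most $j=\lfloor k/2\rfloor$, then some $j$ of them span the others. This has probability at most
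$$2^kp^{-(s-j)(r-j)}\le2^rp^{-rs/4}.$$
If the rank is larger than $k/2$, then all the $v_i$ are annihilated by these functionals with probability at most $p^{-tk/2}$. So $\lambda$ vanishes on all the products $u_iv_{i'}$ with probability at most $2^rp^{-rs/4}+p^{-tk/2}$.

We sum over all $\lambda\ne0$. We use Lemma \ref{count}, except for the second term when $r>s$, where we use the total number $p^{N_{2a}}$ of functionals. The sum is at most
$$\sum_{r\ge1}p^{8rD}\big(2^rp^{-10rD}+p^{-20rD}\big)+p^{N_{2a}-st/2}\le\sum_{r\ge1}\big(4^{-r}+2^{-18r}\big)+2^{-19}<1.$$
Hence for some choice no nonzero functional vanishes on all the products. \qedd

\section{Upper bounds}

We divide the pairs $(n,d)$ into four ranges and treat each in a lemma. We fix $C_0=8^{100}$ and a sufficiently large absolute constant $d_0$. Proposition \ref{step} will always be used in the following form: if $b<c\le d$ and $N_c/N_b\ge N^{1/5}$, then $S_c=FS_b$ for a subspace $F\subseteq S_{c-b}$ with
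\begin{equation}\label{use}
\dim F\le10\,N_c/N_b,\qquad\mu(F)\le9d(\log_2N)^2\dim F.
\end{equation}

\begin{lemma}\label{small}
If $d\le d_0$ or $n\le4$, then $\mu(n,d)=O(\Phi)$.
\end{lemma}

{\it Proof.} Since $S_d=S_hS_{d-h}$, Lemma \ref{cost} and (\ref{ratio}) give $\mu(n,d)\le2N_{d-h}\le2^{d+1}N/N_h$. This settles the case $d\le d_0$.

For $n\le4$ we follow \cite{PS}. Let $k=\lceil\sqrt{d+1}\,\rceil$. Let $L$ and $M$ be spanned respectively by the monomials $x^\alpha$ and $x^{k\alpha}$, with $0\le\alpha_1,\ldots,\alpha_n<k$. They are produced with one multiplication for each monomial, and $R_d\subseteq LM$. So $\mu(n,d)\le3k^n$. This is $O(\sqrt N)$, because $N\ge(d+1)^n/n!$. \qedd

\begin{lemma}\label{few}
If $5\le n\le C_0d$, then $\mu(n,d)=O(\sqrt N)$.
\end{lemma}

{\it Proof.} Let $b$ and $c$ be the largest integers with $N_b\le N^{1/2}$ and $N_c\le N^{3/4}$. Put $j=b+1$. We claim that $n<4C_0j$. Otherwise $4j\le d$, and by (\ref{ratio}) and (\ref{size})
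$$\frac N{N_j}\ge\frac{N_{4j}}{N_j}\ge\Big(\frac n{4j}\Big)^{3j}\ge\Big(\frac{8n}j\Big)^j\ge N_j,$$
against the choice of $b$.

It follows that the ratios $N_i/N_{i-1}$ are bounded for $i>b$. Hence $N_b\asymp N^{1/2}$ and $N_c\asymp N^{3/4}$. Since $\mu(n,d)\le N$, we may assume that $N$ is large, so that $N/N_c$ and $N_c/N_b$ are at least $N^{1/5}$. By (\ref{use}) we can write
$$S_d=F_1S_c=F_1F_2S_b,\qquad\dim F_i=O(N^{1/4}).$$
As $n\ge5$ we have $d=O(N^{1/5})$, so $\mu(F_i)=O(\sqrt N)$. By Lemma \ref{cost} the spaces $F_1F_2$ and $S_b$ are produced with $O(\sqrt N)$ multiplications, and then so is any element of their product. \qedd

\begin{lemma}\label{middle}
If $d\ge d_0$ and $C_0d\le n\le2^{d/3}$, then $\mu(n,d)=O(\sqrt N)$.
\end{lemma}

{\it Proof.} Put $\nu=n/d$ and $a=\lfloor d/4\rfloor$. By (\ref{size}) we have $N_a\le\nu^{0.26d}\le N^{0.26}$. Since $3^{1/4}>2^{1/3}$ and $d$ is large, (\ref{room}) gives
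\begin{equation}\label{enough}
N_a^2\ge40(n+1)N_{2a}.
\end{equation}
Let $c\ge2a$ be the least integer such that
$$\sigma:=\frac{N_{2a}\sqrt N}{N_c}\le N_a .$$
The inequality fails for $c=2a$. It holds for $c=d$, since $N_{2a}\le N_a^2$. So $2a<c\le d$. By the minimality of $c$ and by (\ref{enough}),
$$\frac{40N_{2a}}{N_a}\le\frac{N_a}{n+1}<\sigma\le N_a.$$
Hence $s=\lceil\sigma\rceil$ and $t=\lceil40N_{2a}/s\rceil$ are at most $N_a$. Proposition \ref{cell} gives $S_{2a}=UV$, with $\dim U\le s$ and $\dim V\le t$. Moreover both
$$\frac{N}{N_c}=\frac{\sigma\sqrt N}{N_{2a}}\qquad\text{and}\qquad\frac{N_c}{N_{2a}}=\frac{\sqrt N}{\sigma}$$
are at least $\sqrt N/N_a\ge N^{0.24}$. So by (\ref{use}) we have $S_d=F_1S_c$ and $S_c=F_2S_{2a}$, with
$$t\dim F_1\le800\sqrt N,\qquad s\dim F_2\le20\sqrt N.$$
We obtain
$$S_d=(F_1V)(F_2U).$$

It remains to produce the two factors. The spaces $U$ and $V$ lie in $S_a$, which costs at most $N_a\le\sqrt N$. Since $N\le(n+1)^d\le2^{d^2}$, we have
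$$9d(\log_2N)^2\le9d^5\le\nu^a\le N_{2a}/N_a\le\min\{s,t\}.$$
So (\ref{use}) gives $\mu(F_1)\le t\dim F_1$ and $\mu(F_2)\le s\dim F_2$. We conclude by Lemma \ref{cost}. \qedd

In the last range the two factors have degrees very close to $d/2$, and there is no room for Proposition \ref{step}. We remove instead four or five variables from each monomial, using the fact that a typical monomial of degree $d$ involves some of the first $O(n/d)$ variables.

\begin{lemma}\label{many}
If $d\ge d_0$ and $n>2^{d/3}$, then $\mu(n,d)=O(\Phi)$.
\end{lemma}

{\it Proof.} Put $\nu=n/d$ and $a=h-2$, and write $d=2a+4+\varepsilon$ with $\varepsilon\in\{0,1\}$. Since $d$ is large, we have $a\ge d/4$ and $\nu^2\ge2^h$. By (\ref{ratio}) we have $N_h\le2^h\sqrt N$ and $N_a\le N_h/\nu^2\le\sqrt N$. We begin by producing $S_0,\ldots,S_a$, with at most $\sqrt N$ multiplications.

\smallskip
{\bf Step 1:} Let $w=\lceil\nu\rceil$ and $J=\lfloor d/4\rfloor$, so that $Jw\le n/2$. For $0\le j\le J$ put $S^{(j)}=K[x_{jw},\ldots,x_n]$. Let $X_j=\langle x_i\mid i<(j+1)w\rangle$ for $j<J$, and let $X_J=S_1$. In all cases $\dim X_j\le8(j+1)\nu$. We have
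\begin{equation}\label{cover}
S_d=\sum_{j=0}^JX_j^{4+\varepsilon}S^{(j)}_{2a}.
\end{equation}
Indeed a monomial $x_{i_1}\cdots x_{i_d}$ with $i_1\le\ldots\le i_d$ belongs to the summand with $j=\min\{J,\lfloor i_{4+\varepsilon}/w\rfloor\}$.

Let $P_j=\dim S^{(j)}_{2a}$ and $Q_j=\dim S^{(j)}_a$. For $1\le i\le d$ we have
$$\frac{n-jw+i}{n+i}\le1-\frac{jw}{2n}\le e^{-j/(2d)}.$$
Multiplying over $1\le i\le2a$, and over $a<i\le2a$, we get
\begin{equation}\label{decay}
P_j\le e^{-j/4}N_{2a},\qquad\frac{P_j}{Q_j}\le e^{-j/8}\frac{N_{2a}}{N_a}.
\end{equation}

\smallskip
{\bf Step 2:} Since $n-jw\ge n/2\ge100a$, we have $Q_j^2\ge40P_j$ by (\ref{room}). Set
$$s_j=\min\Big\{Q_j,\ \Big\lceil\sqrt{40\nu^\varepsilon P_j}\,\Big\rceil\Big\},\qquad t_j=\lceil40P_j/s_j\rceil .$$
Then $s_j\ge\sqrt{40P_j}$, so $t_j\le Q_j$. Proposition \ref{cell}, applied to the ring $S^{(j)}$, gives $S^{(j)}_{2a}=U_jV_j$, where $U_j,V_j\subseteq S_a$ and
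$$\dim U_j=O\Big(\sqrt{\nu^\varepsilon P_j}\Big),\qquad\dim V_j=O\Big(\sqrt{P_j/\nu^\varepsilon}+P_j/Q_j\Big).$$
The $j$-th summand of (\ref{cover}) is the product of $X_j^2U_j$ and $X_j^{2+\varepsilon}V_j$. The four spaces $X_j^2$, $X_j^{2+\varepsilon}$, $U_j$, $V_j$ have already been produced. By Lemma \ref{cost}, any element of this summand costs
\begin{equation}\label{piece}
O\Big((j+1)^3\Big(\sqrt{\nu^{4+\varepsilon}P_j}+\nu^{2+\varepsilon}P_j/Q_j\Big)\Big)
\end{equation}
further multiplications.

\smallskip
{\bf Step 3:} By (\ref{ratio}) we have $\nu^{4+\varepsilon}N_{2a}\le N$ and $N_h\le(1+n/a)^2N_a\le25\nu^2N_a$. Together with (\ref{decay}) this gives
$$\sqrt{\nu^{4+\varepsilon}P_j}\le e^{-j/8}\sqrt N,\qquad\nu^{2+\varepsilon}\frac{P_j}{Q_j}\le e^{-j/8}\frac{N}{\nu^2N_a}\le25e^{-j/8}\frac N{N_h}.$$
So (\ref{piece}) is $O((j+1)^3e^{-j/8}\Phi)$, and the sum over $j$ is $O(\Phi)$. \qedd

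Lemmas \ref{small}--\ref{many} cover all the pairs $(n,d)$, and we have proved the following.

\begin{thm}\label{upper}
Over every field, and for all $n\ge1$ and $d\ge2$, we have $\mu(n,d)=O(\Phi)$.
\end{thm}

\section{Appendix}

We give here the two elementary computations that were postponed.

\begin{lemma}\label{power}
Let $0\le b<d$ and $0\le y\le n$, and put $\gamma=\log N_b/\log N_d$. Then $B_b(y)\ge B_d(y)^\gamma$.
\end{lemma}

{\it Proof.} We may assume $b\ge1$ and $y>0$. The function $\psi(x)=\log\log(1+e^x)$ is concave. Indeed, with $u=e^x$, the reciprocal of its derivative is $(1+u)\log(1+u)/u$, which is increasing. It follows that
$$\rho_j=\frac{\log(1+y/j)}{\log(1+n/j)}=\exp\big(\psi(\log y-\log j)-\psi(\log n-\log j)\big)$$
is nonincreasing in $j$. Now $\log B_k(y)/\log N_k$ is the mean of $\rho_1,\ldots,\rho_k$ with weights $\log(1+n/j)$. Hence it is nonincreasing in $k$, and we compare $k=b$ with $k=d$. \qedd

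{\it Proof of Theorems \ref{main1} and \ref{main2}.} By Theorems \ref{lower} and \ref{upper} we have
$$\mu(n,d)\asymp\Phi=\sqrt N\,\big(1+\sqrt\tau\big),\qquad\text{where }\tau=N/N_h^2.$$
If $d$ is even, then $\tau\le1$ by (\ref{ratio}). Let $d=2h+1$, so that $\tau=(1+n/d)N_{2h}/N_h^2$.

If $n\le d$, then $\tau\le2$. If $d\le n\le d^2$, we write the right hand side of (\ref{square}), for $a=h$, as the product of the $h$ numbers
$$\frac{h+j}{j}\cdot\frac{n+j}{n+h+j}\ge\frac43,\qquad j=1,\ldots,h.$$
So $\tau\le(1+d)(3/4)^h=O(1)$.

If $n\ge d^2$, the product over $j$ in (\ref{square}) lies between $e^{-h^2/n}\ge e^{-1/4}$ and $1$. Since $\binom{2h}{h}\asymp2^d/\sqrt d$, we get
$$\tau\asymp\frac{n}{2^d\sqrt d}.$$
As $2^d\sqrt d\ge d^2$ for $d\ge3$, both theorems follow. \qedd

\end{document}
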